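\documentclass[11pt, leqno, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{stmaryrd}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\MF}[1]{\textup{MF}_{S}^{d}(#1)}
\newcommand{\MCM}{\textup{MCM}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\charac}{char}

\title{Branched covers and matrix factorizations\\ without roots of unity}
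\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a non-zero non-unit of a complete regular local ring $S$ in which the integer $d\ge 2$ is invertible. Over an algebraically closed residue field, Leuschke and Tribone proved that $f$ has finitely many indecomposable matrix factorizations with $d$ factors exactly when $S\llbracket z\rrbracket/(f+z^d)$ has finite Cohen-Macaulay type. We give a shorter proof, in which the two implications come from multiplying a row and a column in the two possible orders. The argument uses no roots of unity and works over any residue field. We also remove completeness from the theorem, and remove an irreducibility hypothesis from its analogue for Ulrich modules.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(S,\mf n,\mathbf k)$ is a regular local ring, $f$ is a non-zero element of $\mf n$, and $d\ge 2$ is an integer. The \textit{$d$-fold branched cover} of the hypersurface ring $R=S/(f)$ is
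\[R^\sharp=S[z]/(f+z^d).\]
This ring is finite and free over $S$, and it is local because $R^\sharp/\mf nR^\sharp=\mathbf k[z]/(z^d)$. When $S$ is complete, Weierstrass division identifies it with $S\llbracket z\rrbracket/(f+z^d)$.

We compare two additive categories. One is $\MCM(R^\sharp)$, the category of \textit{maximal Cohen-Macaulay} (MCM) modules; its objects are $0$ and the finitely generated $R^\sharp$-modules of depth $\dim R^\sharp$. The other is the following.

\begin{defi}
The category $\MF{f}$ of \textit{$d$-fold matrix factorizations of $f$} has as objects the families $X=(\phi_i:F_{i+1}\to F_i)_{i\in\Z_d}$ of $S$-linear maps, where the $F_i$ are free of a common finite rank and $\phi_1\cdots\phi_d=f\cdot 1_{F_1}$. A morphism $X\to X'$ is a family of $S$-linear maps $\alpha_i:F_i\to F_i'$ with $\alpha_i\phi_i=\phi_i'\alpha_{i+1}$ for all $i$.
\end{defi}

\begin{defi}
An additive category has \textit{finite type} if its indecomposable objects fall into finitely many isomorphism classes. When $\MCM(R^\sharp)$ has this property, $R^\sharp$ is of \textit{finite CM type}; when $\MF{f}$ has it, $f$ is of \textit{finite $d$-\textup{MF} type}.
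\end{defi}

For $d=2$, matrix factorizations describe the MCM $R$-modules, by Eisenbud \cite{Eis80}, and Kn\"orrer \cite[Corollary 2.8]{Kno} used them to transfer finite CM type between $R$ and its double branched cover. Leuschke and Tribone, building on \cite{Tri}, found the version of Kn\"orrer's theorem that holds for all $d$. Their main result \cite[Theorem A]{LT} is the case of the next statement in which $\mathbf k$ is algebraically closed and $f\in\mf n^2$.

\begin{thmx}\label{thm:A}
Assume that $S$ is complete and that $\charac\mathbf k$ does not divide $d$. Then $R^\sharp$ is of finite CM type if and only if $f$ is of finite $d$-\textup{MF} type.
\end{thmx}

The proof in \cite{LT}, which is the only earlier one we know, begins by lifting to $S$ a $d$th root of $-1$ and a primitive $d$th root of unity $\omega$. The first enters the definition of functors $(-)^\sharp$ and $(-)^\flat$ between the two categories, and the second gives an automorphism $\sigma:z\mapsto\omega z$ of $R^\sharp$. The central step \cite[Proposition 2.4]{LT} is a pair of decompositions
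\begin{equation}\label{eq:LT}
X^{\sharp\flat}\cong\bigoplus_{k\in\Z_d}T^kX
\qquad\text{and}\qquad
N^{\flat\sharp}\cong\bigoplus_{k\in\Z_d}(\sigma^k)^*N,
\end{equation}
where $T$ rotates the factors of $X$. One is obtained by row and column operations, the other by a discrete Fourier transform. The Krull-Remak-Schmidt theorem, quoted from \cite{Tri} in the case of $\MF{f}$, finishes the argument.

In Section \ref{section:transfer} we prove Theorem \ref{thm:A} without \eqref{eq:LT}, and without roots of $\pm1$, $\sigma$, or $T$. We keep the constructions $(-)^\sharp$ and $(-)^\flat$, stripped of their scalars, and the final counting step, which goes back to Kn\"orrer. The rest is replaced by one observation: a homomorphism $N\to X^\sharp$ is a column, a homomorphism $X^\sharp\to N$ is a row, and in both cases the entries form a morphism of matrix factorizations. Column times row gives one implication, and row times column gives the other. The classification in \cite[Theorem B]{LT} is deduced there from Theorem \ref{thm:A} and the list of simple singularities, and that deduction is unaffected.

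The last two sections are not needed for Theorem \ref{thm:A}; they show what else the argument gives. Completeness is used in a single standard lemma, and in Section \ref{section:noncomplete} we exchange that lemma for another.

\begin{thmx}\label{thm:B}
Theorem \ref{thm:A} remains true when $S$ is not complete.
\end{thmx}

Call a factorization \textit{reduced} if $\phi_i(F_{i+1})\subseteq\mf nF_i$ for all $i$, and call an MCM module \textit{Ulrich} if its minimal number of generators equals its multiplicity. Section \ref{section:ulrich} proves the following, which is \cite[Theorem C]{LT} when $S$ is complete, $\mathbf k$ is algebraically closed, and $f+z^d$ is irreducible.

\begin{thmx}\label{thm:C}
Assume that $f\in\mf n^d$ and that $\charac\mathbf k$ does not divide $d$. Then the category of Ulrich $R^\sharp$-modules has finite type if and only if the category of reduced $d$-fold matrix factorizations of $f$ does.
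\end{thmx}

\subsection*{Notation} The index $i$ always runs over $\Z_d=\Z/d\Z$. Indecomposable objects are non-zero. An object $A$ is a \textit{retract} of $B$ if $1_A$ factors through $B$.

\section{Transfer of finite type}\label{section:transfer}

Negating $\phi_d$, and leaving morphisms unchanged, is an isomorphism of additive categories $\MF{f}\cong\MF{-f}$ which preserves reducedness. We therefore work with factorizations of $-f$ from now on. The factors of such a factorization are invertible over the fraction field of $S$, so conjugating the relation $\phi_1\cdots\phi_d=-f\cdot 1_{F_1}$ gives
\begin{equation}\label{eq:cyclic}
\phi_i\phi_{i+1}\cdots\phi_{i+d-1}=-f\cdot 1_{F_i}\quad\text{for all } i.
\end{equation}

A finitely generated $R^\sharp$-module has the same depth over $S$ as over $R^\sharp$, and $\dim R^\sharp=\dim S$. By the Auslander-Buchsbaum formula, an MCM $R^\sharp$-module is thus the same thing as a finite free $S$-module with an $S$-linear operator $z$ such that $z^d=-f$. Up to scalars, the next definition is \cite[Definition 2.2]{LT}.

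\begin{defi}\
\begin{enumerate}[label=(\roman*)]
\item For $N\in\MCM(R^\sharp)$, let $N^\flat\in\MF{-f}$ be the factorization all of whose factors are $z:N\to N$.
\item For $X=(\phi_i:F_{i+1}\to F_i)\in\MF{-f}$, let $X^\sharp=\bigoplus_iF_i$, with $z$ acting on $F_{i+1}$ as $\phi_i$. By \eqref{eq:cyclic}, $X^\sharp\in\MCM(R^\sharp)$.
\end{enumerate}
\end{defi}

Both constructions commute with finite direct sums. Here is the substitute for \eqref{eq:LT}.

\begin{prop}\label{prop:row_column}
Let $N\in\MCM(R^\sharp)$ and $X\in\MF{-f}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X^\sharp\cong N$, then $X$ is a retract of $N^\flat$.
\item If $N^\flat\cong X$ and $d$ is a unit in $S$, then $N$ is a retract of $X^\sharp$.
\end{enumerate}
\end{prop}

\begin{proof}
An $S$-linear map $u:N\to X^\sharp$ is a column of maps $u_i:N\to F_i$, and an $S$-linear map $v:X^\sharp\to N$ is a row of maps $v_i:F_i\to N$. Entry by entry, the conditions $uz=zu$ and $vz=zv$ read
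\[u_iz=\phi_iu_{i+1}\qquad\text{and}\qquad v_i\phi_i=zv_{i+1}.\]
So $u$ is $R^\sharp$-linear exactly when $(u_i)$ is a morphism $N^\flat\to X$, and $v$ is $R^\sharp$-linear exactly when $(v_i)$ is a morphism $X\to N^\flat$.

For (i), take $u$ and $v$ to be inverse isomorphisms of modules. The diagonal entries of the equation $uv=1$ are $u_iv_i=1_{F_i}$, so the composite $X\to N^\flat\to X$ is the identity.

For (ii), take $(u_i)$ and $(v_i)$ to be inverse isomorphisms of factorizations. Then $vu=\sum_iv_iu_i=d\cdot 1_N$, so $d^{-1}v$ is a left inverse of $u$.
\end{proof}

In the rest of the paper, \textit{object} refers to either one of the categories $\MCM(R^\sharp)$ and $\MF{-f}$. By induction on rank over $S$, every object is a finite direct sum of indecomposables.

An idempotent endomorphism $e$ of an object $A$ gives a decomposition $A=\Ima e\oplus\Ima(1-e)$ within the category. Indeed, summands of finite free $S$-modules are free; and for a factorization, the cycle of injections $\phi_i:\Ima e_{i+1}\to\Ima e_i$ forces the $\Ima e_i$ to have equal ranks, and likewise for $1-e$. Hence the only idempotent endomorphisms of an indecomposable object are $0$ and $1$.

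The next lemma is the familiar first step toward the Krull-Remak-Schmidt theorem (compare \cite[Chapter 1]{LW}). We include its proof, which covers both categories at once.

\begin{lem}\label{lem:complete}
Assume that $S$ is complete. If $A,B_1,\dots,B_m$ are indecomposable objects and $A$ is a retract of $B_1\oplus\dots\oplus B_m$, then $A\cong B_j$ for some $j$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being vacuous. Write $1_A=a+(1-a)$, where $a$ factors through $B_1$ and $1-a$ factors through $B'=B_2\oplus\dots\oplus B_m$. The commutative subring $S[a]\subseteq\End(A)$ is module-finite over the complete local ring $S$, and every such ring is a finite product of local rings \cite[Corollary 7.6]{Eis95}. Having no idempotents except $0$ and $1$, it is local. So $a$ or $1-a$ is invertible.

If $1-a$ is invertible, then $A$ is a retract of $B'$ and induction applies. If $a$ is invertible, there are $q:A\to B_1$ and $p:B_1\to A$ with $pq=1_A$. Then $qp$ is a non-zero idempotent, so $qp=1_{B_1}$ and $A\cong B_1$.
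\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $N_1,\dots,N_t$ represent all the indecomposable MCM $R^\sharp$-modules. Choose a decomposition of each $N_j^\flat$ into indecomposables, and let $\mathcal L$ be the finite list of summands so obtained. Let $X$ be any indecomposable factorization. Then $X^\sharp$ is isomorphic to a direct sum $N$ of copies of the $N_j$. By Proposition \ref{prop:row_column}(i), $X$ is a retract of $N^\flat$, which is a direct sum of members of $\mathcal L$. By Lemma \ref{lem:complete}, $X$ is isomorphic to a member of $\mathcal L$.

For the converse, repeat these sentences with modules and factorizations interchanged, $\sharp$ and $\flat$ interchanged, and Proposition \ref{prop:row_column}(ii) in place of (i).
\end{proof}

\begin{remark}
The principle behind Proposition \ref{prop:row_column} is well known in other settings. A factorization can be regarded as a $\Z_d$-graded module, as in \cite[Section 2]{ST} (see \cite{LS} for a version in terms of root stacks), and then $(-)^\sharp$ forgets the grading. The first paragraph of the proof of the proposition is an instance of the fact that, for a finite grading group, the left and right adjoints of this forgetful functor agree. The two splittings are Maschke-type arguments of the kind found in \cite{CM} and \cite{NVV}. Transferring finite type by such splittings goes back to Higman \cite{Hig}, and the analogy with the skew group algebras of \cite{RR} is already noted in \cite{LT}. Our contribution is to apply the principle directly to the grading, without first converting the grading into a group action.
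\end{remark}

The first half of the proof of Theorem \ref{thm:A} places no condition on $\mathbf k$; in \cite{LT} that implication is obtained in any characteristic provided $-1$ has a $d$th root in $S$. The converse can fail when $d$ is not a unit.

\begin{example}
Let $S=\mathbf k\llbracket y\rrbracket$ with $\charac\mathbf k=2$, and take $f=y^2$ and $d=2$. By the Smith normal form, the indecomposable factorizations are $(1,y^2)$, $(y,y)$, and $(y^2,1)$. On the other hand, $R^\sharp=S[w]/(w^2)$ with $w=y+z$. For $j\ge1$, let $N_j=S^2$ with $w$ acting as $\left(\begin{smallmatrix}0&y^j\\0&0\end{smallmatrix}\right)$. Each $N_j$ is indecomposable, because $w$ annihilates every MCM module of rank one over $S$. No two are isomorphic, because $N_j/wN_j\cong S\oplus S/(y^j)$.
\end{example}

\section{Branched covers of non-complete rings}\label{section:noncomplete}

Proposition \ref{prop:row_column} holds over any regular local ring $S$, so only Lemma \ref{lem:complete} needs a replacement. The one below is a form of the theorem of Fuller and Shutters \cite{FS} that a semilocal ring has only finitely many indecomposable finitely generated projective modules. Wiegand \cite{Wie} used a statement of this kind to descend finite CM type; see also \cite[Chapter 2]{LW}. The proof uses Dickson's lemma: a set of pairwise incomparable elements of $\N^s$, in the componentwise order, is finite.

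\begin{lem}\label{lem:noncomplete}
Let $B$ be an object. Up to isomorphism, only finitely many indecomposable objects are retracts of $B^m$ for some $m\ge 1$.
\end{lem}

\begin{proof}
The ring $E=\End(B)$ is module-finite over $S$, so its Jacobson radical $J$ contains $\mf nE$ by Nakayama's lemma. Thus $E/J$ is a finite-dimensional semisimple $\mathbf k$-algebra; let $L_1,\dots,L_s$ be its simple right modules. The functor $P=\Hom(B,-)$ sends $B^m$ to the free right module $E^m$ and is fully faithful on these objects. It is therefore fully faithful on their retracts, and it sends those to finitely generated projective modules. In particular, if $A$ is an indecomposable retract of some $B^m$, then $\End_E(P(A))\cong\End(A)$, so $P(A)$ is indecomposable. Let $c(A)\in\N^s$ record the multiplicities of $L_1,\dots,L_s$ in $P(A)/P(A)J$.

Suppose that $c(A)\le c(A')$ for two such objects. Then there is a surjection $P(A')\to P(A)/P(A)J$. It lifts to a map $P(A')\to P(A)$, which is surjective by Nakayama's lemma and splits because $P(A)$ is projective. Since $P(A')$ is indecomposable, this map is an isomorphism, and so $A\cong A'$. Non-isomorphic objects thus have incomparable vectors, and Dickson's lemma completes the proof.
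\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $N_1,\dots,N_t$ represent all the indecomposable MCM $R^\sharp$-modules, and set $B=\bigoplus_jN_j^\flat$. For any factorization $X$, the module $X^\sharp$ is isomorphic to a direct sum of copies of the $N_j$, so $X$ is a retract of some $B^m$ by Proposition \ref{prop:row_column}(i). Now apply Lemma \ref{lem:noncomplete}. Conversely, if $X_1,\dots,X_t$ represent all the indecomposable factorizations, take $B=\bigoplus_jX_j^\sharp$ and use Proposition \ref{prop:row_column}(ii) in the same way.
\end{proof}

\section{Ulrich modules and reduced factorizations}\label{section:ulrich}

Let $\mf m=(\mf n,z)$ be the maximal ideal of $R^\sharp$, and let $r=\dim S$. The minimal number of generators and the multiplicity of $N\in\MCM(R^\sharp)$ are
\[\mu(N)=\dim_{\mathbf k}N/\mf mN\qquad\text{and}\qquad e(N)=\lim_{j\to\infty}\frac{r!}{j^r}\,\ell(N/\mf m^jN).\]
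The length $\ell$ is the same over $S$ and over $R^\sharp$, as both rings have residue field $\mathbf k$. In \cite[Section 5]{LT} the multiplicity is computed from the rank of $N$ over $R^\sharp$, which is where the irreducibility of $f+z^d$ is used. The standard computation by a reduction of $\mf m$ avoids that hypothesis.

\begin{lem}\label{lem:ulrich}
Assume that $f\in\mf n^d$. An MCM $R^\sharp$-module $N$ is Ulrich if and only if $zN\subseteq\mf nN$.
\end{lem}

\begin{proof}
Since $z^d=-f\in\mf n^d$, we have $\mf m^d=\mf n\mf m^{d-1}$. Hence $\mf m^{j+d-1}N\subseteq\mf n^jN\subseteq\mf m^jN$ for all $j$, and $e(N)$ can be computed with $\mf n$ in place of $\mf m$. As $S$ is regular and $N$ is free over $S$, this gives $e(N)=\rank_SN=\dim_{\mathbf k}N/\mf nN$. So $\mu(N)=e(N)$ exactly when $\mf mN=\mf nN$, that is, when $zN\subseteq\mf nN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
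By Lemma \ref{lem:ulrich}, $N^\flat$ is reduced when $N$ is Ulrich, and $X^\sharp$ is Ulrich when $X$ is reduced. Both classes are closed under isomorphisms, finite direct sums, and direct summands. The proof of Theorem \ref{thm:B} therefore applies with all modules taken to be Ulrich and all factorizations taken to be reduced.
\end{proof}

\end{document}
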